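\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kk}{{\bf k}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Collision Integrals of a Dilute Bose-Einstein Condensate at Next-to-Leading Order in the Gas Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the kinetic equation for the Bogoliubov excitations (bogolons) of a uniform condensate with all terms of second order in the coupling $g$, at fixed mean field energy $gn$. The state need not be stationary or close to equilibrium. The integrals $\G^{22}$ and $\G^{31}$ of Gust and Reichl, later rederived by Tran and Pomeau, contain only part of this order. Their weights must be replaced by a single on-shell amplitude, which we give in closed form, and its double poles must be taken as finite parts. At the same order $\G^{12}$ acquires corrected energies and a corrected vertex, and a fourth collision integral $\G^{\rm tet}$ appears. It has three energy delta functions and couples four resonant $1\leftrightarrow2$ reactions among six bogolons. The equation is ultraviolet finite when expressed through the scattering length. It conserves momentum and a corrected energy, is stationary on the Bose-Einstein distribution, and obeys Onsager reciprocity.
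\end{abstract}

\section{Introduction \label{sec:intro}}

The relaxation rates and transport coefficients of a gas follow from its collision integrals. In a dilute gas these integrals are terms of an expansion, and a correction can be used only together with all other corrections of the same order. For a Bose-Einstein condensate (BEC) with density $n$ and scattering length $a_s$, the expansion parameter is $\sqrt{na_s^3}$. The first corrections to the ground state energy and to the spectrum have been known since the 1950s \cite{lhy,beliaev}. Our subject is the first correction to the collision integral.

Kirkpatrick and Dorfman \cite{kd} derived two collision integrals for a condensed gas, $\G^{12}$ and $\G^{22}$, which describe $1\leftrightarrow2$ and $2\leftrightarrow2$ processes. Griffin and coworkers extended the theory to trapped gases \cite{zng,itg}. Gust and Reichl \cite{gr} used the method of Peletminskii and Yatsenko \cite{py} and found a third integral, $\G^{31}$, for $1\leftrightarrow3$ processes. Tran and Pomeau \cite{tp} gave a shorter derivation of the three integrals. Chen and Hott \cite{ch} derived the $1\leftrightarrow2$ term rigorously for short times in a mean field limit, and remarked that terms not of Boltzmann type arise at higher order. Derezi\'nski and Pettinari \cite{dp} have recently studied the leading damping rates and the correction to the spectrum.

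The derivations in Refs.~\cite{gr,tp} stop at second order in the interaction Hamiltonian. That Hamiltonian has a cubic part of size $g\sqrt n$ and a quartic part of size $g$, while the energy denominators are of size $gn$. Two cubic vertices are therefore as large as one quartic vertex. To collect everything of the order of $\G^{22}$ and $\G^{31}$, one must go to fourth order in the cubic part.

Parts of this problem have been treated in other settings. Landau and Khalatnikov \cite{lk} included pairs of cubic vertices in the four-phonon amplitude. Such amplitudes have been developed for concave spectra \cite{kcs,ct}, for one dimension \cite{rm}, and for the scattering of a soft phonon \cite{castin}. In a three-dimensional BEC the intermediate bogolon can be real, so the squared amplitude is not integrable and cannot simply be put into a Boltzmann equation. Higher closures for classical waves go back to Refs.~\cite{bn,em}. The closest work in method is that of Rosenhaus, Schubring, Shuvo and Smolkin \cite{rsss}. They wrote the next-to-leading terms for classical waves with a cubic interaction as products of complex denominators, and removed divergent terms by assuming a stationary state. Hu and Rosenhaus \cite{hr} gave the quantum rules for nearly stationary states and applied them to quartic interactions.

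Here we derive the complete next-to-leading equation for the condensed quantum gas, in a state that is relaxing. The calculation includes the anomalous averages, the changing condensate density and the memory of three-bogolon correlations. The graphical rule we use is essentially that of Refs.~\cite{rsss,hr}. The new result is that, in terms of a dressed occupation number, all contributions combine into four explicit on-shell collision integrals. Three are corrected forms of the known ones. The fourth is absent from earlier kinetic equations for the BEC, although a classical counterpart is implicit in the triple denominators of Ref.~\cite{rsss}.

Section \ref{sec:theory} sets up the expansion and Sec.~\ref{sec:MF} gives the vertices of the condensed gas. The collision integrals are presented in Sec.~\ref{sec:coll} and their properties in Sec.~\ref{sec:prop}. Section \ref{sec:conc} summarizes the result and its limits. The appendices contain the algebra.

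\section{Bogolon Kinetic Equation \label{sec:theory}}

We consider bosons of mass $m$ in three dimensions, in the thermodynamic limit and in the rest frame of the condensate. We set $\hbar=1$ and
\begin{equation}
g=\frac{4\pi a_s}{m},\qquad \Delta=gn,\qquad \epsilon_k=\frac{k^2}{2m},\qquad E_k=\sqrt{\epsilon_k(\epsilon_k+2\Delta)},
\end{equation}
where $n$ is the total density. We expand in $\lambda=(na_s^3)^{1/4}$ with $m$, $\Delta$ and the occupation numbers $\N_\kk$ held fixed. Then $g\propto\lambda^2$ and $g\sqrt n\propto\lambda$. We take $\N_\kk$ to be smooth for $\kk\ne0$, rapidly decreasing, and at most of order $1/k$ at small $k$.

It is convenient to treat creation and annihilation operators together. A label $a=(\sigma,\kk)$ carries a sign $\sigma=\pm1$, with $\hat B_{(+,\kk)}=\hat b_\kk$ and $\hat B_{(-,\kk)}=\hat b^\dagger_{-\kk}$. The conjugate label is $\bar a=(-\sigma,-\kk)$, so that $[\hat B_a,\hat B_{\bar a}]=\sigma_a$. For a test function $\varphi(\kk)$ we define
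\begin{equation}
\omega_a=\sigma E_k,\qquad f_a=\sigma\left(\N_{\sigma\kk}+\tfrac12\right),\qquad \varphi_a=\sigma\varphi(\sigma\kk).
\end{equation}
All three change sign under conjugation. For a list $X$ of labels, $\omega_X$ and $\varphi_X$ denote sums over the list, $\sigma_X$ is the product of the signs, and
\begin{equation}
\Phi_X=\prod_{a\in X}\left(f_a+\tfrac12\right)-\prod_{a\in X}\left(f_a-\tfrac12\right).
\end{equation}
Up to a sign, $\Phi_X$ is the usual difference of gain and loss factors. We have $\Phi_a=1$, $\Phi_{ab}=f_a+f_b$ and $\Phi_{abc}=f_af_b+f_bf_c+f_cf_a+\frac14$. For any label $e$,
\begin{equation}\label{eq:split}
\Phi_{abcd}=\Phi_{abe}\Phi_{cd}+\Phi_{cd\bar e}\Phi_{ab}.
\end{equation}
The symbol $\int_{ab\cdots}$ denotes a sum over the signs with weight $\sigma_a\sigma_b\cdots$, together with $\int d^3k/(2\pi)^3$ for each momentum left free by momentum conservation.

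With volume factors suppressed, the Hamiltonian of the fluctuations about the condensate has the form
\begin{equation}\label{eq:H}
\begin{split}
\hat H={}&\sum_\kk E_k\hat b^\dagger_\kk\hat b_\kk+\frac1{2!}\sum h^0_{ab}\hat B_a\hat B_b+\frac1{3!}\sum(V+\delta V^{0})_{abc}\hat B_a\hat B_b\hat B_c\\
&+\frac1{4!}\sum U_{abcd}\hat B_a\hat B_b\hat B_c\hat B_d ,
\end{split}
\end{equation}
with $\langle\hat B_a\rangle=0$. The vertices conserve momentum. They are real, symmetric, and unchanged when all labels are conjugated. Their orders are $V\sim\lambda$, $h^0\sim U\sim\lambda^2$ and $\delta V^0\sim\lambda^3$. We include the Hartree-Fock contraction in $h_{ab}=h^0_{ab}+\frac12\int_eU_{abe\bar e}f_e$, and write $H_X$ for $h$, $V+\delta V^0$ or $U$ according to the length of $X$.

Let $\kappa_X$ be the cumulants of symmetrically ordered products, so that $\kappa_{a\bar a}=\sigma_af_a$. The Weyl symbol of $[e^{J\cdot\hat B},\hat H]$ is $e^{J\cdot B}$ times the difference of the symbol of $\hat H$ at the two arguments $B_{\bar a}\pm\sigma_aJ_a/2$. In the weight $e^{J\cdot B}$, the mean of $B_{\bar a}$ is $\sigma_aJ_af_a$ plus terms containing the other cumulants. Expanding the Heisenberg equation in $J$ therefore gives
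\begin{equation}\label{eq:hier}
(i\partial_t-\omega_X)\kappa_X=\sigma_X\Phi_XH_{X}+\sum_{\emptyset\ne S\subsetneq X}\sigma_S\Phi_S\sum_{Y\ne\emptyset}\frac{H_{\bar SY}}{|Y|!}\,\kappa_{Y\cup(X\setminus S)}+\cdots ,
\end{equation}
where $\kappa_{a\bar a}$ is excluded on the right. We need third cumulants through order $\lambda^3$, and fourth cumulants and anomalous averages through order $\lambda^2$. The omitted terms contain products of these quantities, or the contraction of $U$ with an anomalous average, and do not contribute at these orders. For $O=\int d^3k\,\varphi(\kk)\langle\hat b^\dagger_\kk\hat b_\kk\rangle/(2\pi)^3$ the hierarchy reads
\begin{equation}\label{eq:Odot}
\dot O=-\sum_X\frac{1}{|X|!}\,\varphi_XH_X\,\im\kappa_X .
\end{equation}

As in Refs.~\cite{gr,py,tp}, we make the Bogoliubov assumption. After an initial stage, all cumulants are functionals of the occupation numbers, and correlations vanish in the remote past. Solving Eq.~(\ref{eq:hier}) then amounts to multiplying by $-R(\omega_X)$, where
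\begin{equation}
R(x)=\frac1{x-i0}=\frac1x+i\pi\delta(x).
\end{equation}
Throughout, $1/x$ is a principal value and $1/x^2=-\frac{d}{dx}\frac1x={\rm Re}\,R(x)^2$ is a Hadamard finite part.

Since $\dot f\sim\lambda^2$, the time derivative in Eq.~(\ref{eq:hier}) matters only for the lowest order result $\kappa_{123}=-\sigma_{123}V_{123}\Phi_{123}R(\omega_{123})$. It adds $-i\sigma_{123}V_{123}\dot\Phi_{123}R(\omega_{123})^2$ to this cumulant. The resulting memory term is
\begin{equation}\label{eq:mem}
\dot O_{\rm mem}=2\dot D,\qquad D=\frac1{12}\int_{123}\varphi_{123}\frac{V_{123}^2\Phi_{123}}{\omega_{123}^2}.
\end{equation}

All other terms come from iterating Eq.~(\ref{eq:hier}) and inserting the result in Eq.~(\ref{eq:Odot}). Each iteration adds a vertex that absorbs the lines $Y$ and emits the lines $S$. A term is thus a closed graph with an ordering of its vertices. A line labelled $a$ at one end is labelled $\bar a$ at the other, and its sign weight is taken at the earlier end. A graph with $\ell$ vertices and symmetry number $\gamma$ contributes
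\begin{equation}\label{eq:rule}
\frac{(-1)^{\ell-1}}{\gamma}\sum_{\rm orderings}\int_{\rm lines}\Big(\prod H\Big)\,\varphi_{\rm last}\prod_{j<\ell}\Phi_{S_j}\ \im\prod_{j<\ell}R(\omega_{X_j})
\end{equation}
to $\dot O$. Here $S_j$ lists the lines from the $j$th vertex to later ones, and $X_j$ lists the lines leaving the first $j$ vertices. The factor $\varphi_{\rm last}$ is the sum of $\varphi_a$ over the labels at the last vertex. Orderings with an empty $S_j$ give zero. Orderings with some $X_j=\{a,\bar a\}$ are omitted, because that cumulant is the occupation number itself.

Lines that return to their own vertex, and parts attached by a single line, are already accounted for in $h$ and in the condensate amplitude. The graph with two $h$ vertices has no imaginary part. Through order $\lambda^4$ this leaves the two-vertex graphs $VV$, $V\delta V^0$ and $UU$, the graph $UVV$, the rings $hVV$ and $VVVV$, and the tetrahedron $VVVV$.

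\section{Mean Fields and Bogoliubov Vertices \label{sec:MF}}

The contact interaction has the bare strength $g_0=g+g^2\I+\cdots$, where $\I=\int d^3k\,(2\pi)^{-3}(2\epsilon_k)^{-1}$. All divergent loops are cut off with the same smooth isotropic function. We write the field as $\sqrt{n_0}+\alpha+i\beta$, with $\langle\alpha\rangle=\langle\beta\rangle=0$, and choose $\mu(t)$ so that the condensate amplitude stays real. Symmetric ordering only shifts $\mu$. Apart from the kinetic energy, the terms of degree two and higher in the energy density are
\begin{equation}\label{eq:dens}
2g_0n_0\alpha^2+(g_0n_0-\mu)(\alpha^2+\beta^2)+2g_0\sqrt{n_0}\,\alpha(\alpha^2+\beta^2)+\frac{g_0}2(\alpha^2+\beta^2)^2 .
\end{equation}

We diagonalize the kinetic energy plus $2\Delta\alpha^2$. Since $\Delta$ contains the total density, the transformation is independent of time. The Fourier components of $\alpha$ and $i\beta$ are $\frac12\sum_\sigma s_a\hat B_a$ and $\frac12\sum_\sigma s_az_a\hat B_a$, where
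\begin{equation}
s_a=u_k-v_k=\sqrt{\epsilon_k/E_k},\qquad z_a=\omega_a/\epsilon_k ,
\end{equation}
and $u_k,v_k$ are the usual Bogoliubov coefficients. Substitution in Eq.~(\ref{eq:dens}) gives
\begin{align}
V_{123}&=\frac{g\sqrt n}2\,s_1s_2s_3\,(3-z_1z_2-z_2z_3-z_3z_1),\label{eq:V}\\
U_{1234}&=\frac g4\,s_1s_2s_3s_4\sum_{\rm ch}(1-z_1z_2)(1-z_3z_4).\label{eq:U}
\end{align}
The sum runs over the three channels $12|34$, $13|24$ and $14|23$. For the appropriate signs, $V=2g\sqrt n\,W^{12}$, $U=2gW^{22}$ and $U=-2gW^{31}$, where the $W$ are the weighting functions of Ref.~\cite{gr}.

To the order needed, the depletion $\tilde n=n-n_0$ and the anomalous density $\Lambda=\langle\alpha^2-\beta^2\rangle$ are
\begin{equation}
\tilde n=\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{\epsilon_k+\Delta}{E_k}\left(\N_\kk+\tfrac12\right)-\tfrac12\right],\qquad
\Lambda=-\int\!\frac{d^3k}{(2\pi)^3}\frac{\Delta}{E_k}\left(\N_\kk+\tfrac12\right).
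\end{equation}
The real part of the condensate equation gives $\mu=g_0n_0+g\langle3\alpha^2+\beta^2\rangle$. The Hartree-Fock contraction of the quartic term is $g\langle3\alpha^2+\beta^2\rangle\alpha^2+g\langle\alpha^2+3\beta^2\rangle\beta^2$. The quadratic perturbation therefore adds up to $2g(\Delta\I-\tilde n)\alpha^2-2g\Lambda\beta^2$. For labels $a,b$ with the same momentum this gives $h$, while the expansion of $g_0\sqrt{n_0}$ gives $\delta V^0$:
\begin{equation}\label{eq:h}
h_{a\bar b}=gs_a^2\left(\Delta\I-\tilde n-\Lambda z_az_b\right),\qquad
\delta V^0_{123}=\left(g\I-\frac{\tilde n}{2n}\right)V_{123}.
\end{equation}

\section{Derivation of the Collision Integrals \label{sec:coll}}

The graphs contain off-shell terms, which describe the cloud of correlations around each bogolon. They disappear if we use the dressed occupation number $\N$, defined for $\sigma_1=+1$ by
\begin{equation}\label{eq:dress}
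\langle\hat b_1^\dagger\hat b_1\rangle=\N_1+\delta\N_1,\qquad \delta\N_1=\frac12\int_{23}\frac{V_{123}^2\Phi_{123}}{\omega_{123}^2}.
\end{equation}
A relation of this form is known from the extended quasiparticle picture of electron transport \cite{sl}. Our main result is that, through order $\lambda^4\propto g^2$,
\begin{equation}\label{eq:main}
\frac{d\N_1}{dt}=\G^{12}_1+\G^{22}_1+\G^{31}_1+\G^{\rm tet}_1 .
\end{equation}
The first three integrals are
\begin{align}
\G^{12}_1&=\pi\int_{23}\left(V_{123}^2+2V_{123}\,\delta V_{123}\right)\delta(\tilde\omega_{123})\,\Phi_{123},\label{eq:G12}\\
\G^{22}_1+\G^{31}_1&=\frac\pi3\int_{234}M_{1234}^2\,\delta(\omega_{1234})\,\Phi_{1234},\label{eq:G4}
\end{align}
where $\G^{22}$ collects the terms with two positive and two negative signs. We now define the quantities in them.

The four-bogolon amplitude is
\begin{equation}\label{eq:M}
M_{1234}=U_{1234}+\sum_{\rm ch}K_{12|34},\qquad K_{12|34}=-\int_e\frac{V_{12e}V_{34\bar e}}{\omega_{12e}} .
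\end{equation}
The integrals $\G^{22}$ and $\G^{31}$ of Ref.~\cite{gr} are Eq.~(\ref{eq:G4}) with $U$ in place of $M$. In $M^2$, simple poles are principal values and double poles are finite parts. This prescription comes out of the derivation. It removes sequences of two real $1\leftrightarrow2$ events, which $\G^{12}$ already generates, and so plays the role of the subtraction of real intermediate states in Ref.~\cite{kw}.

For labels $a,b$ with the same momentum, the self-energy is
\begin{equation}\label{eq:Sigma}
\Sigma_{ab}(\omega)=h_{a\bar b}-\frac12\int_{cd}V_{\bar acd}V_{\bar bcd}\,\frac{f_c+f_d}{\omega_c+\omega_d-\omega}.
\end{equation}
The corrected energies are $\tilde E_a=E_a+\Sigma_{aa}(\omega_a)$ and $\tilde\omega_a=\sigma_a\tilde E_a$. The vertex correction is $\delta V=\delta V^0+\delta V^{\rm leg}+\delta V^U+\delta V^{\rm tri}$, with
\begin{align}
\delta V^{\rm leg}_{123}&=\sum_{\rm cyc}\left[\frac{\sigma_1}2\,\partial_\omega\Sigma_{11}(\omega_1)\,V_{123}-\frac{\Sigma_{11^*}(\omega_1)}{2E_1}\,V_{1^*23}\right],\label{eq:leg}\\
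\delta V^U_{123}&=-\frac12\sum_{\rm cyc}\int_{cd}U_{12cd}V_{3\bar c\bar d}\,\frac{f_c+f_d}{\omega_{12cd}},\\
\delta V^{\rm tri}_{123}&=-\int_{abc}V_{1a\bar b}V_{2b\bar c}V_{3c\bar a}\left[\frac{\check f_b}{t_1t_2}+\frac{\check f_c}{t_2t_3}+\frac{\check f_a}{t_3t_1}\right].\label{eq:tri}
\end{align}
The sums run over cyclic permutations of $1,2,3$. We have written $1^*=(-\sigma_1,\kk_1)$, $t_1=\omega_{1a\bar b}$, $t_2=\omega_{2b\bar c}$ and $t_3=\omega_{3c\bar a}$. In Eq.~(\ref{eq:tri}), $\check f=f-\sigma/2$ if the three loop signs all equal $\sigma$, and $\check f=f$ otherwise.

The fourth integral involves six bogolons, with momenta
\begin{equation}
\kk_1,\quad\kk_2,\quad\kk_3,\quad\kk_4=\kk_1+\kk_2,\quad\kk_5=\kk_2+\kk_3,\quad\kk_6=\kk_1+\kk_2+\kk_3 .
\end{equation}
These form the edges of a tetrahedron. Its faces are the reactions
\begin{equation}
{\rm I}:\,1+2\leftrightarrow4,\quad {\rm II}:\,2+3\leftrightarrow5,\quad {\rm III}:\,4+3\leftrightarrow6,\quad {\rm IV}:\,1+5\leftrightarrow6 .
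\end{equation}
To a reaction $i+j\leftrightarrow l$ we attach the quantities
\begin{equation}
V=V_{ij\bar l},\qquad \Phi=\N_i\N_j\F_l-\F_i\F_j\N_l,\qquad \psi=\varphi(\kk_i)+\varphi(\kk_j)-\varphi(\kk_l),
\end{equation}
where $\F=1+\N$. Then, for every test function,
\begin{equation}\label{eq:Gtet}
\begin{split}
\int\!\frac{d^3k}{(2\pi)^3}\,&\varphi(\kk)\,\G^{\rm tet}_\kk=2\pi^3\int\frac{d^3k_1d^3k_2d^3k_3}{(2\pi)^9}\,V_{\rm I}V_{\rm II}V_{\rm III}V_{\rm IV}\\
&\times\delta(E_1+E_2-E_4)\,\delta(E_2+E_3-E_5)\,\delta(E_3+E_4-E_6)\\
&\times\Big\{\Phi_{\rm I}\big[(\N_3+\N_5)\psi_{\rm II}-(\N_3+\N_6)\psi_{\rm III}+(\N_5+\N_6)\psi_{\rm IV}\big]\\
&\quad+\Phi_{\rm III}\big[(\N_2-\N_1)\psi_{\rm I}-(1+\N_2+\N_5)\psi_{\rm II}+(\N_1-\N_5)\psi_{\rm IV}\big]\Big\}.
\end{split}
\end{equation}
In a Boltzmann term, the imbalance $\Phi$ of a reaction multiplies the $\psi$ of that same reaction. In $\G^{\rm tet}$ the imbalance of one reaction drives the other three.

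To derive Eq.~(\ref{eq:main}), introduce the abbreviation
\begin{equation}
[Y]_r=\frac{\pi}{r!}\int_{1\cdots r}\varphi_{1\cdots r}\,\Phi_{1\cdots r}\,\delta(\omega_{1\cdots r})\,Y\qquad(r=3,4).
\end{equation}
The two-vertex graphs follow at once from Eq.~(\ref{eq:rule}), and the others are reduced in Appendix \ref{ax:graphs}. The contributions to $\dot O$ are
\begin{align}
\text{two vertices:}\quad&[V^2+2V\delta V^0]_3+[U^2]_4,\\
UVV:\quad&[2V\delta V^U]_3+\big[2U\textstyle\sum K\big]_4,\label{eq:cU}\\
\text{rings:}\quad&[2V\delta V^{\rm leg}]_3+\big[\textstyle\sum K^2\big]_4+\delta_E[V^2]_3-\delta_\N[V^2]_3-\dot D,\label{eq:cR}\\
\text{tetrahedron:}\quad&[2V\delta V^{\rm tri}]_3+\big[(\textstyle\sum K)^2-\sum K^2\big]_4+\displaystyle\int\!\frac{d^3k}{(2\pi)^3}\varphi\,\G^{\rm tet}.\label{eq:cT}
\end{align}
Here $\delta_E$ is the first order change when $\omega$ is replaced by $\tilde\omega$ in the delta function. Likewise $\delta_\N$ is the first order change when the occupation numbers are increased by $\delta\N$.

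The four-bogolon terms add up to $[M^2]_4$. The term $-\delta_\N[V^2]_3$ replaces $\langle\hat b^\dagger\hat b\rangle$ by $\N$ in the leading collision integral. In the remaining terms that replacement is of higher order. Finally, $-\dot D$ and the memory term (\ref{eq:mem}) add up to $\dot D$. Since $O-D=\int d^3k\,\varphi\,\N/(2\pi)^3$, moving $\dot D$ to the left gives Eq.~(\ref{eq:main}). Stationarity has not been used at any point.

\section{Properties of the Collision Integrals \label{sec:prop}}

\paragraph{The four-bogolon amplitude.} For the channel $12|34$ let $w=\omega_1+\omega_2$, $\epsilon=\epsilon_{|\kk_1+\kk_2|}$, $\tau=\kk_1\cdot\kk_2/2m$ and
\begin{equation}\label{eq:r}
r_1=\tau(1+z_1z_2)-\epsilon,\qquad r_2=w+\tau(z_1+z_2).
\end{equation}
Let primes denote the same quantities for the pair $\bar3,\bar4$. Appendix \ref{ax:amp} shows that, on the energy shell,
\begin{equation}\label{eq:Mclosed}
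M=\frac{s_1s_2s_3s_4}{2n}\left[\sum_{j=1}^4\epsilon_j+\sum_{\rm ch}\frac{\epsilon\,r_1r_1'+w(r_1r_2'+r_2r_1')+(\epsilon+2\Delta)r_2r_2'}{w^2-\epsilon(\epsilon+2\Delta)}\right].
\end{equation}

For $1\leftrightarrow3$ processes, $U$ approximates $M$ at neither end of the spectrum. For phonons with momenta of order $k$, Eq.~(\ref{eq:U}) gives $U\propto k^{-2}$. The decay products lie in a cone with opening angle of order $k$, and the phase space is proportional to $k^7$. The weight $W^{31}$ thus gives a zero temperature decay rate proportional to $k^3$, which at small $k$ would exceed the $k^5$ rate of Beliaev \cite{beliaev}. In Eq.~(\ref{eq:Mclosed}) the numerators are $O(k^2)$ and, away from the poles, the denominators are of order $k^4$. Hence $M=O(k^0)$ and $M^2/U^2=O(k^4)$ there. The singular part of $W^{31}$ is cancelled by the exchange terms.

For decay into three particle-like bogolons with momenta $\kk_2,\kk_3,\kk_4$, Eqs.~(\ref{eq:U}) and (\ref{eq:M}) give
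\begin{equation}
M\simeq-2mg\Delta\left[\sum_{i=2}^4\frac1{k_i^2}+\sum_{2\le i<j\le4}\frac2{\kk_i\cdot\kk_j}\right].
\end{equation}
Only the first sum comes from $U$. For collinear momenta with signed components $k_i$, the bracket is $(\sum1/k_i)^2$. This vanishes because energy conservation requires $\sum_{i<j}k_ik_j=0$. The result agrees with the absence of decay in the integrable one-dimensional gas \cite{rm}, a test that $U$ alone fails.

\paragraph{Removal of the cutoff.} At large loop momentum, pairs $c,d$ of opposite sign are suppressed by the occupation numbers. For $\sigma_c=\sigma_d=\sigma$,
\begin{equation}
V_{\bar acd}\to g\sqrt n\,s_a(1+\sigma z_a),\qquad U_{12cd}\to\frac g2s_1s_2(1-\sigma z_1)(1-\sigma z_2).
\end{equation}
The integral term in Eq.~(\ref{eq:Sigma}) therefore diverges as $-g\Delta\I s_a^2(1+z_az_b)$. This cancels the divergence of $h_{a\bar b}$, because $\Lambda+\Delta\I$ is finite. Similarly,
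\begin{equation}
\delta V^U\to-\frac{g^2\sqrt n}2\,\I\,s_1s_2s_3\sum_{\rm cyc}(1+z_1z_2-z_1z_3-z_2z_3)=-g\I\,V_{123},
\end{equation}
which cancels the divergence of $\delta V^0$. The next terms in both integrands are odd in the loop momentum, and the rest converge.

In $\delta V^{\rm tri}$, the terms with equal signs contain an occupation number. For the signs $(\sigma,\sigma,-\sigma)$ the vacuum part of the bracket is $-\sigma/(t_2t_3)=O(k^{-4})$, and the other cases follow by symmetry. Every term of $\G^{22}$, $\G^{31}$ and $\G^{\rm tet}$ contains occupation numbers that limit all the energies. Equation (\ref{eq:main}) thus depends on the interaction only through $a_s$.

No Popov approximation is needed. The part of $\Sigma_{ab}$ that could grow as $1/k$ is proportional to $s_a^2z_az_b$. Its coefficient at $k=\omega=0$ is
\begin{equation}
-g\Lambda-g\Delta\int\frac{d^3k}{(2\pi)^3}\frac{\N_\kk+\frac12}{E_k}=0 .
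\end{equation}
This is the Hugenholtz-Pines cancellation, familiar from the equilibrium second order theory \cite{beliaev,morgan}. Here it holds for any distribution.

\paragraph{The fourth integral.} The three delta functions in $\G^{\rm tet}$ can always be satisfied. Appendix \ref{ax:geom} shows that any $E_1,E_2,E_3>0$ determine exactly one resonant tetrahedron up to rotations and reflections, and that its volume is nonzero. The integral then reduces to three energy integrations and an average over orientations, with a strictly positive weight.

Its coefficient can be checked against the golden rule. A single bogolon 6 at zero temperature can reach the state $1+2+3$ through two real cascades, by way of 4 or by way of 5. Their interference adds $\pi^2V_{\rm I}V_{\rm II}V_{\rm III}V_{\rm IV}$, times two delta functions, to each of the six cross terms in the squared amplitude. With the factor $2\pi/3!$, the coefficient for producing bogolon 2 in this way is $2\pi^3$. This is the coefficient of $\N_6\,\varphi(\kk_2)$ in Eq.~(\ref{eq:Gtet}).

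\paragraph{Conservation laws and equilibrium.} Each term of Eq.~(\ref{eq:main}), in weak form, contains a factor $\varphi_X$ or $\psi$ for a process that conserves momentum and energy. Taking $\varphi=\kk$ shows that each integral conserves momentum. Particle number is conserved because $n_0=n-\tilde n$. For the energy, define
\begin{equation}
\mathcal E=\int\!\frac{d^3k}{(2\pi)^3}E_k\N_\kk+g\left[\Delta\I(\tilde n+\Lambda)-\frac{\tilde n^2}2-\tilde n\Lambda+\frac{\Lambda^2}2\right]-\frac1{12}\int_{123}\frac{V_{123}^2\Phi_{123}}{\omega_{123}},
\end{equation}
measured from its value at $\N=0$. The functional derivatives of $\tilde n+\Lambda$ and $\tilde n-\Lambda$ are $s^2$ and $s^2z^2$. The second term therefore has derivative $h_{a\bar a}$, and the third gives the integral in Eq.~(\ref{eq:Sigma}). Hence $\delta\mathcal E/\delta\N_\kk=\tilde E_\kk$.

We may use $\tilde E$ in all the energy delta functions, since this changes only terms beyond our order. The choice $\varphi=\tilde E$ then gives $d\mathcal E/dt=0$. Each $\Phi$ vanishes on its energy shell for
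\begin{equation}
\N^0_\kk=\frac1{e^{\tilde E_\kk/k_BT}-1},
\end{equation}
so this distribution is stationary.

Bogolon number is changed by $\G^{12}$, $\G^{31}$ and $\G^{\rm tet}$. Gust and Reichl suggested that $\G^{31}$ dominates its relaxation \cite{gr}. At fixed $k_BT/\Delta$, however, $\G^{31}$ is one of several corrections of relative order $\sqrt{na_s^3}$ to the leading term of $\G^{12}$.

\paragraph{Onsager reciprocity.} Set $k_BT=1$, write $\N=1/(e^{\tilde E-\theta}-1)$, and extend $\theta$ to signed labels in the same way as $\varphi$. To first order, each on-shell $\Phi_X$ is proportional to $\theta_X$. Every term of the form $\varphi_X\Phi_X$ is thus symmetric in $\varphi$ and $\theta$.

Apart from such terms, the integrand of $\G^{\rm tet}$ is the sum $\mathcal B$ of Eq.~(\ref{eq:AB}). We use the vertex indices of Appendix \ref{ax:graphs} and the variables $\xi_i$ of Eq.~(\ref{eq:xi}). Let ${\rm sh}_{ij}=\sinh\frac12(\xi_i-\xi_j)$ and $\Pi=\prod_{i<j}{\rm sh}_{ij}$. Then $\Phi_i=\theta_i\prod_{j\ne i}{\rm sh}_{ij}/(8\Pi)$, and $f_{kl}=\frac12\coth\frac12(\xi_i-\xi_j)$ for even permutations $(ijkl)$. It follows that
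\begin{equation}
\mathcal B=\frac1{32\Pi}\sum_{i\ne l}\theta_i\varphi_l\left[\cosh\frac{3\xi_i-\xi_j-\xi_k-\xi_l}2-\cosh\frac{\xi_i+\xi_l-\xi_j-\xi_k}2\right],
\end{equation}
where $j,k$ are the two remaining indices. The second term in the bracket is symmetric in $i$ and $l$. The first depends only on $i$, and $\sum_{l\ne i}\varphi_l=-\varphi_i$. The full linearized collision operator is therefore symmetric.

\section{Conclusions \label{sec:conc}}

Equation (\ref{eq:main}) is the kinetic equation of a uniform dilute BEC through relative order $\sqrt{na_s^3}$, for a general relaxing distribution. The four-bogolon integrals used until now are one of the graphs of that order. The others replace the quartic vertex by the amplitude (\ref{eq:Mclosed}), correct the energies and the vertex in $\G^{12}$, and produce the integral $\G^{\rm tet}$. A calculation of relaxation rates that retains $\G^{31}$ should retain these terms as well.

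Like the equations it extends, the result is an order by order expansion under the Bogoliubov assumption. We have not bounded the remainder, and we claim no uniformity as $k\to0$ or near the critical temperature. The reduction holds with any smooth infrared cutoff, and integrals over soft momenta are understood as limits. We have proved an infrared bound only for $\G^{\rm tet}$. Because of the finite parts, the individual corrections need not produce positive entropy and should not be read as separate transition rates.

\appendix
\section{Reduction of the Graphs \label{ax:graphs}}

The algebra below uses only the symmetries of the vertices. It is therefore unchanged if each leg of a vertex carries a smooth cutoff at large and small momenta.

The products of distributions that occur are then well defined. A resonant triad of nonzero momenta is never collinear, because $E_k$ is increasing and strictly convex with $E_0=0$. The side lengths of one resonant triangle, or of two with a common side, are thus independent local coordinates. By Appendix \ref{ax:geom}, so are the six edges of a resonant tetrahedron. The energy mismatches are linear in the corresponding energies and can be used as integration variables. A four-line mismatch on its own is stationary only when all four bogolons have the same momentum, which is the usual integrable saddle point of $\G^{22}$.

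We use the identity
\begin{equation}\label{eq:RR}
R(x)R(y)=R(x+y)\left[R(x)+R(y)\right].
\end{equation}
Its real part is the Poincar\'e-Bertrand formula
\begin{equation}\label{eq:PB}
\frac1{xy}+\frac1{yz}+\frac1{zx}=-\pi^2\delta(x)\delta(y)\qquad(x+y+z=0).
\end{equation}
For a numbered vertex $i$, we write $x_i$, $\varphi_i$ and $\Phi_i$ for $\omega_X$, $\varphi_X$ and $\Phi_X$, where $X$ lists the labels at that vertex. In each graph $\sum x_i=\sum\varphi_i=0$.

\subsection*{The graph $UVV$}

Vertex 0 is quartic and has labels $a,b,c,d$. Vertex 1 has labels $\bar a,\bar b,e$, and vertex 2 has $\bar c,\bar d,\bar e$. Here $\gamma=8$. The six orderings give $\frac18\int_{abcde}UV_1V_2$ times the imaginary part of
\begin{equation}
\begin{split}
&\Phi_0R(x_0)\left[\varphi_2R(-x_2)-\varphi_1R(-x_1)\right]
+\Phi_1\Phi_{cd}R(x_1)\left[\varphi_2R(-x_2)-\varphi_0R(-x_0)\right]\\
&\quad+\Phi_2\Phi_{ab}R(x_2)\left[\varphi_0R(-x_0)-\varphi_1R(-x_1)\right].
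\end{split}
\end{equation}
By Eq.~(\ref{eq:split}), $\Phi_0=\Phi_1\Phi_{cd}+\Phi_2\Phi_{ab}$. The imaginary part is therefore
\begin{equation}
-2\pi\left[\delta(x_0)\frac{\varphi_0\Phi_0}{x_1}+\delta(x_1)\frac{\varphi_1\Phi_1\Phi_{cd}}{x_0}-\delta(x_2)\frac{\varphi_2\Phi_2\Phi_{ab}}{x_0}\right].
\end{equation}
The first term gives $[6UK]_4$. The other two become equal on exchanging $ab$ with $cd$ and $e$ with $\bar e$, and together give $[2V\delta V^U]_3$. This is Eq.~(\ref{eq:cU}).

\subsection*{The rings}

Two lines $a,b$ of equal momentum join a bubble with lines $p,q$ either to a vertex $h$ or to a second bubble with lines $p',q'$. In this subsection we abbreviate
\begin{equation}
x_a=\omega_{\bar apq},\quad\psi_a=\varphi_{\bar apq},\quad V_a=V_{\bar apq},\quad\Phi_a=\Phi_{\bar apq},\quad\eta=f_p+f_q .
\end{equation}
For the second bubble we write $y_a,\psi'_a,V'_a,\Phi'_a,\eta'$. We also set $d=\omega_b-\omega_a$ and $\zeta=x_a-y_a$. Then
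\begin{equation}\label{eq:ringid}
\Phi_b-\Phi_a=\eta(f_a-f_b),\qquad \eta\Phi'_a-\eta'\Phi_a=\Phi_{pq\bar p'\bar q'} .
\end{equation}

The ring $hVV$ has $\gamma=4$, and its six orderings are equal in pairs. It gives
\begin{equation}\label{eq:Ih}
\begin{split}
\frac12\int_{abpq}h_{a\bar b}V_aV_b\,\im\Big\{&-\Phi_a\psi_bR(x_a)R(x_b)\\
&+\frac{(\Phi_a-\Phi_b)\psi_bR(x_b)+\Phi_a(\psi_a-\psi_b)R(x_a)}d\Big\}.
\end{split}
\end{equation}
The ring $VVVV$ has $\gamma=16$, and its four vertices are equivalent. Taking $V_a$ first leaves four nonzero orderings, which give
\begin{equation}\label{eq:Ir}
\begin{split}
-\frac14\int_{abpqp'q'}V_aV_bV'_aV'_b\,\eta'\Phi_a\,\im R(x_a)\Big\{&\frac{\psi'_aR(y_a)+\psi'_bR(-y_b)}d\\
&+R(\zeta)\left[\psi_bR(x_b)+\psi'_bR(-y_b)\right]\Big\}.
\end{split}
\end{equation}
The terms with $1/d$ pass through a two-line cumulant and are omitted when $a=b$.

Suppose first that $b=a^*$, so that $d=-2\omega_a\ne0$. No three denominators vanish together, and the imaginary parts contain one delta function at a time. In Eq.~(\ref{eq:Ih}) the coefficients of $\pi\delta(x_a)$ and $\pi\delta(x_b)$ in the braces are $\Phi_a\psi_a/d$ and $-\Phi_b\psi_b/d$. They contribute equally.

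In Eq.~(\ref{eq:Ir}) we bring the terms with $\delta(x_a)$, $\delta(y_a)$, $\delta(x_b)$ and $\delta(y_b)$ to a common form by exchanging the bubbles, the labels $a$ and $b$, or both. Using $y_a-y_b=d$ and $\psi'_a-\psi'_b=\psi_a-\psi_b$, we obtain, in that order,
\begin{equation}
\frac\pi4\int V_aV_bV'_aV'_b\,\frac{\psi_a\delta(x_a)}{d\,y_a}\left[-\eta'\Phi_a-\eta\Phi'_a-\eta'\Phi_b+\eta\Phi'_b\right].
\end{equation}
By Eq.~(\ref{eq:ringid}) the bracket is $-2\eta'\Phi_a$. The two rings together give
\begin{equation}
\pi\int_{abpq}V_aV_b\,\frac{\Sigma_{ab}(\omega_a)}d\,\Phi_a\psi_a\,\delta(x_a),
\end{equation}
which is the contribution of the second term of Eq.~(\ref{eq:leg}).

The remaining term of Eq.~(\ref{eq:Ir}) contains $-\eta'\Phi_a(\psi_b-\psi'_b)\delta(\zeta)/(x_ax_b)$. Averaging over the exchange of the bubbles and using Eq.~(\ref{eq:ringid}), it becomes
\begin{equation}\label{eq:KK}
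\frac\pi8\int\frac{V_aV'_a}{x_a}\,\frac{V_bV'_b}{x_b}\,\varphi_{pq\bar p'\bar q'}\,\Phi_{pq\bar p'\bar q'}\,\delta(\zeta).
\end{equation}

Now let $a=b$, and drop the subscripts. Equation (\ref{eq:Ih}) becomes $\frac\pi2\int hV^2\Phi\psi\,\delta'(x)$. For Eq.~(\ref{eq:Ir}) we need
\begin{align}
\im R(x)^2R(\zeta)&=\pi\left[\frac{\delta(\zeta)}{x^2}+\frac{\delta'(x)}y-\frac{\delta(x)}{y^2}\right],\\
\im R(x)R(\zeta)R(-y)&=\pi\left[\frac{\delta(x)}{y^2}+\frac{\delta(y)}{x^2}-\frac{\delta(\zeta)}{x^2}\right].
\end{align}
The first follows from $R(x)^2=1/x^2-i\pi\delta'(x)$. The second follows in the same way after Eq.~(\ref{eq:RR}) is used to write the product as $R(\zeta)^2[R(x)+R(-y)]$. Equation (\ref{eq:Ir}) is then
\begin{equation}
\frac\pi4\int V^2V'^2\eta'\Phi\left[-(\psi-\psi')\frac{\delta(\zeta)}{x^2}-\psi\frac{\delta'(x)}y+\psi\frac{\delta(x)}{y^2}-\psi'\frac{\delta(x)}{y^2}-\psi'\frac{\delta(y)}{x^2}\right].
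\end{equation}
The five terms are identified as follows.
\begin{enumerate}
\item The first is Eq.~(\ref{eq:KK}) with $a=b$ and a finite part. It completes $[3K^2]_4$.
\item The second combines with Eq.~(\ref{eq:Ih}) to give $\frac\pi2\int\Sigma_{aa}V^2\Phi\psi\,\delta'(x)=\delta_E[V^2]_3$.
\item The third is $-\frac\pi2\int\partial_\omega\Sigma_{aa}V^2\Phi\psi\,\delta(x)$. This is the contribution of the first term of Eq.~(\ref{eq:leg}), since $\Sigma_{\bar a\bar b}(-\omega)=\Sigma_{ab}(\omega)$.
\item The fourth is $-\dot D$. Indeed $\dot D=\frac14\int_{\bar ap'q'}\psi'V'^2\eta'\dot f_{\bar a}/y^2$, and to leading order $\dot f_{\bar a}=\pi\sigma_{\bar a}\int_{pq}V^2\Phi\,\delta(x)$.
\item The fifth is $-\delta_\N[V^2]_3$. Indeed $\delta_\N[V^2]_3=\frac\pi2\int_{\bar ap'q'}\psi'V'^2\eta'\delta(y)\,\delta f_{\bar a}$, and Eq.~(\ref{eq:dress}) gives $\delta f_{\bar a}=\frac12\sigma_{\bar a}\int_{pq}V^2\Phi/x^2$.
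\end{enumerate}
This establishes Eq.~(\ref{eq:cR}).

\subsection*{The tetrahedron}

The line joining vertices $i$ and $j$ has the label $ij$ at vertex $i$, so $f_{ji}=-f_{ij}$. We take the sign weight $\prod_{i<j}\sigma_{ij}$ in the integral. An ordering $(ijkl)$ then carries its permutation sign $\varepsilon_{ijkl}$. With $\gamma=24$, the graph is $-\frac1{24}\int V_1V_2V_3V_4\,\mathcal T$, where
\begin{equation}
\begin{split}
\mathcal T&=\sum\varepsilon_{ijkl}\,\Phi_i(f_{jk}+f_{jl})\varphi_l\ \im R(x_i)R(x_i+x_j)R(-x_l)\\
&=-\sum\varepsilon_{ijkl}\,\Phi_i(f_{jk}+f_{jl})\varphi_l\left[\frac{\pi\delta(x_i+x_j)}{x_ix_l}+\frac{\pi\delta(x_i)}{x_jx_l}+\frac{\pi\delta(x_l)}{x_ix_k}+\pi^3\delta^3\right]
\end{split}
\end{equation}
and $\delta^3=\delta(x_1)\delta(x_2)\delta(x_3)$. We define
\begin{equation}\label{eq:AB}
\mathcal A=\sum\varepsilon_{ijkl}\Phi_if_{jk}\varphi_l,\qquad \mathcal B=\sum\varepsilon_{ijkl}\Phi_if_{kl}\varphi_l,
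\end{equation}
and $\Theta=f_{23}/(x_2x_3)+f_{34}/(x_3x_4)+f_{42}/(x_4x_2)$. We treat the four terms of the bracket in turn.

In the first term, Eq.~(\ref{eq:split}) shows that the four orderings with $\{i,j\}=\{1,2\}$ sum to
\begin{equation}
-\pi\delta(x_1+x_2)\,(\varphi_1+\varphi_2)\,\frac{\Phi_{13,14,23,24}}{x_1x_3}.
\end{equation}
The six choices of $\{i,j\}$ are equivalent. They give the six cross terms of $[(\sum K)^2]_4$.

In the second term take $i=1$. By Eq.~(\ref{eq:PB}), the coefficient of $-\pi\delta(x_1)\Phi_1\varphi_4$ is
\begin{equation}
\frac{f_{23}+f_{24}}{x_2x_4}-\frac{f_{32}+f_{34}}{x_3x_4}=-\Theta-\pi^2f_{23}\,\delta(x_2)\delta(x_3).
\end{equation}
Summing over $l$ gives $-\pi\delta(x_1)\varphi_1\Phi_1\Theta$ and a triple delta function term. The latter, summed over $i$, is $\frac12\pi^3\delta^3\mathcal A$.

In the third term take $l=1$. The coefficient of $\pi\delta(x_1)\varphi_1/(x_2x_4)$ is
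\begin{equation}\label{eq:C}
\Phi_2(f_{34}+f_{31})-\Phi_4(f_{32}+f_{31})=-\Phi_1f_{42}+C,
\end{equation}
where
\begin{equation}
C=\Phi_2f_{34}+\Phi_3f_{42}+\Phi_4f_{23}+C_0,\qquad C_0=\frac16\sum\varepsilon_{ijkl}f_{jk}f_{kl}f_{lj}.
\end{equation}
To check this, write $(f_{12},f_{13},f_{14})=(a,b,c)$ and $(f_{34},f_{42},f_{23})=(p,q,r)$. Then
\begin{equation}
\begin{aligned}
\Phi_1&=ab+bc+ca+\tfrac14,&\Phi_2&=aq-ar-qr+\tfrac14,\\
\Phi_3&=br-bp-rp+\tfrac14,&\Phi_4&=cp-cq-pq+\tfrac14,
\end{aligned}
\end{equation}
and $C_0=pqr+abr+bcp+caq$. Equation (\ref{eq:C}) reduces to $b(\Phi_4-\Phi_2)=q(\Phi_3-\Phi_1)+C_0$, which holds on expansion.

The quantity $C$ is cyclic in $2,3,4$. By Eq.~(\ref{eq:PB}), the terms with $l=1$ therefore sum to $-\pi\delta(x_1)\varphi_1\Phi_1\Theta-\pi^3\delta^3\varphi_1C$. In the sum over $l$, $C_0$ drops out because $\sum\varphi_l=0$. The triple delta function part is again $\frac12\pi^3\delta^3\mathcal A$.

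The fourth term is $-\pi^3\delta^3(\mathcal A-\mathcal B)$, so $\mathcal A$ cancels. Apart from the cross terms already found, the graph equals
\begin{equation}\label{eq:tetrest}
\int V_1V_2V_3V_4\left[\frac\pi3\,\delta(x_1)\,\varphi_1\Phi_1\Theta-\frac{\pi^3}{24}\,\delta^3\mathcal B\right].
\end{equation}
The first part is $[2V\delta V^{\rm tri}]_3$ with $f$ in place of $\check f$.

The solutions of $x_1=x_2=x_3=0$ are
\begin{equation}\label{eq:xi}
\omega_{ij}=\xi_k-\xi_l\qquad\text{for even permutations }(ijkl),
\end{equation}
with real $\xi_1,\dots,\xi_4$. The allowed sign patterns correspond to the 24 orderings of the $\xi_i$, and relabelling the vertices carries each pattern into every other. We may thus keep one pattern and multiply by 24. We choose
\begin{equation}
(f_{14},f_{12},f_{32},f_{31},f_{24},f_{43})=\left(\N_1+\tfrac12,\dots,\N_6+\tfrac12\right),
\end{equation}
whose sign weight is $-1$. The vertices $1,\dots,4$ are then the reactions I to IV, with $\varphi_i=\psi_{\rm I},-\psi_{\rm II},\psi_{\rm III},-\psi_{\rm IV}$. The second part of Eq.~(\ref{eq:tetrest}) becomes the momentum integral of $\pi^3V_{\rm I}V_{\rm II}V_{\rm III}V_{\rm IV}\,\delta^3\mathcal B$.

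It remains to replace $f$ by $\check f$ in the first part. In the chosen pattern, the loop opposite to vertex $i$ has three equal signs only for $i=1,2$. By Eq.~(\ref{eq:PB}), the replacement is compensated by changing $\mathcal B$ to $\mathcal B-\Phi_{\rm I}\psi_{\rm I}-\Phi_{\rm II}\psi_{\rm II}$. Since $\psi_{\rm I}=\psi_{\rm II}-\psi_{\rm III}+\psi_{\rm IV}$, the terms with $\Phi_{\rm I}$ and $\Phi_{\rm III}$ are now the braces of Eq.~(\ref{eq:Gtet}). Those with $\Phi_{\rm II}$ and $\Phi_{\rm IV}$ follow from $\kk_1\leftrightarrow\kk_3$ and supply the factor 2. This establishes Eq.~(\ref{eq:cT}).

\section{Resonant Tetrahedra \label{ax:geom}}

Momentum conservation allows us to write $\kk_{ij}={\bf P}_k-{\bf P}_l$, in analogy with Eq.~(\ref{eq:xi}). A resonant tetrahedron is then a set of four points with
\begin{equation}\label{eq:dist}
|{\bf P}_k-{\bf P}_l|^2=2m\left[\sqrt{\Delta^2+(\xi_k-\xi_l)^2}-\Delta\right].
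\end{equation}
We find such points with the screw line construction of von Neumann and Schoenberg \cite{vns}. In terms of the modified Bessel function $K_1$,
\begin{equation}
\sqrt{\Delta^2+E^2}-\Delta=\int_{-\infty}^\infty(1-\cos Et)\,\nu(t)\,dt,\qquad\nu(t)=\frac{\Delta K_1(\Delta|t|)}{\pi|t|}>0 .
\end{equation}
Indeed, both sides are even, vanish at $E=0$, and have second derivative $\Delta^2(\Delta^2+E^2)^{-3/2}$.

The curve ${\bf P}(\xi)=\sqrt m\,(e^{i\xi t}-1)$ in $L^2(\nu\,dt)$, regarded as a real Hilbert space, therefore satisfies Eq.~(\ref{eq:dist}). Exponentials with distinct frequencies are linearly independent. Any four distinct points of the curve thus span a three-dimensional Euclidean space. This proves that the tetrahedron exists and has nonzero volume. Its edge lengths determine it up to rotations and reflections.

Let $\Upsilon=|\kk_1\cdot(\kk_2\times\kk_3)|$. After integration over orientations, $d^3k_1d^3k_2d^3k_3$ becomes $16\pi^2\Upsilon^{-1}\prod_{j=1}^6k_j\,dk_j$. Together with the three delta functions, this gives the measure
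\begin{equation}\label{eq:meas}
\frac{16\pi^2m^6}{\Upsilon}\prod_{j=1}^6\frac{E_j}{\epsilon_j+\Delta}\ dE_1\,dE_2\,dE_3 .
\end{equation}
By Newton's interpolation formula, $\Upsilon/\prod_jE_j$ is the volume spanned by the first three divided differences of ${\bf P}(\xi)$. These are continuous and remain linearly independent when some of the $\xi_i$ coincide. The density in Eq.~(\ref{eq:meas}) is therefore bounded on bounded sets of energies.

By Eq.~(\ref{eq:Von}) below, $V_{\rm I}V_{\rm II}V_{\rm III}V_{\rm IV}$ is positive and at most a constant times $\prod_jE_j$. Each $\N_j$ appears at most once in each term of Eq.~(\ref{eq:Gtet}). For $\N=O(1/E)$ and bounded $\varphi$, the integrand thus stays bounded when any of the energies tend to zero.

\section{On-Shell Amplitudes \label{ax:amp}}

We set $\Delta=1$, so that $z_j\epsilon_j=\omega_j$ and $z_j\omega_j=\epsilon_j+2$. For the pair $1,2$ let $Q=1+z_1z_2$, $b=z_1+z_2$ and $e=\epsilon_1+\epsilon_2=\epsilon-2\tau$. Then
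\begin{equation}\label{eq:pair}
wQ=(e+2)b,\qquad wb=eQ+4 .
\end{equation}
For a resonant triad, $w^2=\epsilon_3(\epsilon_3+2)$ and $z_3=-w/\epsilon_3$. Solving Eq.~(\ref{eq:pair}) for $Q$ and $b$, inserting them in Eq.~(\ref{eq:V}) and restoring $\Delta$ gives
\begin{equation}\label{eq:Von}
V_{123}=2g\sqrt n\,s_1s_2s_3\left[1+\frac\Delta{\epsilon_1+\epsilon_2+\epsilon_3+2\Delta}\right].
\end{equation}

For four bogolons, the sum over the sign of the intermediate line in Eq.~(\ref{eq:M}) gives
\begin{equation}
M=\frac g4s_1s_2s_3s_4\sum_{\rm ch}\left[(2-Q)(2-Q')-2\,{\bf v}^TL^{-1}{\bf v}'\right],
\end{equation}
with
\begin{equation}
{\bf v}=\begin{pmatrix}4-Q\\ b\end{pmatrix},\qquad L=\begin{pmatrix}\epsilon+2&-w\\-w&\epsilon\end{pmatrix}.
\end{equation}
By Eq.~(\ref{eq:pair}), ${\bf v}={\bf r}+\frac12L\,(2-Q,-b)^T$, where ${\bf r}=(r_1,r_2)^T$ is given by Eq.~(\ref{eq:r}). The bracket is therefore $Z-2\,{\bf r}^TL^{-1}{\bf r}'$. After symmetrizing between the two pairs,
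\begin{equation}
Z=2\epsilon+(1-2\tau)Q+(1-2\tau')Q'+\bar\tau QQ'+(1+\bar\tau)bb',\qquad\bar\tau=\tfrac12(\tau+\tau').
\end{equation}

Let $S=\sum_j\epsilon_j$, and let $e_2$ and $e_4$ be the elementary symmetric polynomials of degree two and four in the $z_j$. The conservation laws give
\begin{equation}
\sum_{\rm ch}\epsilon=S,\qquad\sum_{\rm ch}\bar\tau=-\frac S4,\qquad\sum_{i<j}z_iz_j(\epsilon_i+\epsilon_j)=-S-8 .
\end{equation}
Using also $bb'=z_1z_2+z_3z_4-e_2$, we find
\begin{equation}
\sum_{\rm ch}Z=2S-\tfrac14\left[8+4e_2+S(1+e_2+e_4)\right].
\end{equation}
The last bracket is the expansion of $\sum_i\epsilon_i\prod_{j=1}^4(z_i-z_j)$, which is zero. Hence $\sum_{\rm ch}Z=2S$, and Eq.~(\ref{eq:Mclosed}) follows.

\begin{thebibliography}{99}
\bibitem{lhy} T. D. Lee, K. Huang and C. N. Yang, Phys. Rev. {\bf 106}, 1135 (1957).
\bibitem{beliaev} S. T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).
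\bibitem{kd} T. R. Kirkpatrick and J. R. Dorfman, J. Low Temp. Phys. {\bf 58}, 301 (1985).
\bibitem{zng} E. Zaremba, T. Nikuni and A. Griffin, J. Low Temp. Phys. {\bf 116}, 277 (1999).
\bibitem{itg} M. Imamovi\'c-Tomasovi\'c and A. Griffin, arXiv:cond-mat/0010107.
\bibitem{gr} E. D. Gust and L. E. Reichl, arXiv:1202.3418; see also arXiv:1207.6591.
\bibitem{py} S. V. Peletminskii and A. A. Yatsenko, Sov. Phys. JETP {\bf 26}, 773 (1968).
\bibitem{tp} M.-B. Tran and Y. Pomeau, Phys. Rev. E {\bf 101}, 032119 (2020).
\bibitem{ch} T. Chen and M. Hott, arXiv:2401.06298.
\bibitem{dp} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701 and arXiv:2610.27810.
\bibitem{lk} L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. {\bf 19}, 637 (1949).
\bibitem{kcs} H. Kurkjian, Y. Castin and A. Sinatra, Ann. Phys. (Berlin) {\bf 529}, 1600352 (2017).
\bibitem{ct} Y. Castin and M. Tsimokha, arXiv:2604.18298.
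\bibitem{rm} Z. Ristivojevic and K. A. Matveev, arXiv:1604.07373.
\bibitem{castin} Y. Castin, arXiv:2007.10678.
\bibitem{bn} D. J. Benney and A. C. Newell, J. Math. and Phys. {\bf 46}, 363 (1967).
\bibitem{em} V. I. Erofeev and V. M. Malkin, Sov. Phys. JETP {\bf 69}, 943 (1989).
\bibitem{rsss} V. Rosenhaus, D. Schubring, M. S. J. Shuvo and M. Smolkin, arXiv:2308.00740.
\bibitem{hr} X.-Y. Hu and V. Rosenhaus, arXiv:2503.09932.
\bibitem{sl} V. \v Spi\v cka and P. Lipavsk\'y, Phys. Rev. B {\bf 52}, 14615 (1995).
\bibitem{kw} E. W. Kolb and S. Wolfram, Nucl. Phys. B {\bf 172}, 224 (1980).
\bibitem{morgan} S. A. Morgan, arXiv:cond-mat/9911278.
\bibitem{vns} J. von Neumann and I. J. Schoenberg, Trans. Amer. Math. Soc. {\bf 50}, 226 (1941).
\end{thebibliography}

\end{document}
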